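\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{An inverse source problem for the bipolar drift--diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that the stationary voltage--current map of a bipolar semiconductor device determines its doping profile. The profile is the source $C$ in the system
\[
\lambda^2\Delta V=n-p-C,\qquad
\mu_n\nabla\cdot(\nabla n-n\nabla V)=R=\mu_p\nabla\cdot(\nabla p+p\nabla V).
\]
The result holds in every dimension $d\ge2$, for bounded measurable $C$ and an unknown recombination rate $R$. The device may have insulated boundary parts. Only small voltages are applied, and both voltage and current are restricted to an arbitrarily small piece of one contact, on which the contact densities are known.

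The Poisson equation alone has a gauge that hides $C$, and in general the first linearization of the system does not determine $C$ either. The nonlinear drift terms break the gauge. We sum the higher order linearizations by analytic continuation and obtain an integral identity for the gauge function along electric field lines. Field lines that nearly stop at a chosen point then give the value of $C$ there.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Its boundary is divided into a closed set $\Gamma_D$, the contacts, and the insulated part $\Gamma_N=\p\Omega\setminus\Gamma_D$. Let $\Gamma\subset\Gamma_D$ be a nonempty $C^\infty$ piece of the boundary that is open in $\p\Omega$. We study the stationary van Roosbroeck system
\begin{equation}\label{eq:dd}
\begin{cases}
\lambda^2\Delta V=n-p-C&\text{in }\Omega,\\
\mu_n\nabla\cdot(\nabla n-n\nabla V)=R(x,n,p)&\text{in }\Omega,\\
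\mu_p\nabla\cdot(\nabla p+p\nabla V)=R(x,n,p)&\text{in }\Omega,\\
n=n_D,\quad p=p_D,\quad V=\log n_D+f&\text{on }\Gamma_D,\\
\p_\nu n=\p_\nu p=\p_\nu V=0&\text{on }\Gamma_N.
\end{cases}
\end{equation}
Here $\lambda,\mu_n,\mu_p>0$ are known constants and $C\in L^\infty(\Omega)$. The function $n_D\in C^\infty(\ol\Omega)$ is positive, and $p_D=1/n_D$. The applied voltage $f\in C_c^\infty(\Gamma)$ is extended by zero to $\p\Omega$.

Let $W^{1,r}_D$ be the closure in $W^{1,r}(\Omega)$ of the smooth functions that vanish near $\Gamma_D$, and let $W^{-1,r}_D$ be the dual of $W^{1,r'}_D$. We make two standing assumptions.
\begin{itemize}
\item[(A1)] For some $q>d$, the map $-\Delta:W_D^{1,q}\to W_D^{-1,q}$ is an isomorphism.
\item[(A2)] $R=Q(x,n,p)(np-1)$, where $Q$ is measurable in $x$ and $0\le Q\le K(1+n+p)$ for $n,p>0$. The functions $Q(x,\cdot,\cdot)$ extend holomorphically to a fixed complex neighborhood of $(0,\infty)^2$, with bounds on compact sets that are independent of $x$.
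\end{itemize}
Condition (A1) concerns only the geometry. It holds if $\Gamma_D=\p\Omega$ is smooth, and in the plane whenever $\Gamma_D$ is a finite union of nondegenerate arcs \cite{Gro89}. See \cite{DKR15} for three-dimensional device geometries. Condition (A2) covers $R=0$ and the Shockley--Read--Hall, radiative and Auger laws.

We call $(C,n_D,Q)$ a \emph{device}. A \emph{solution} of \eqref{eq:dd} is a weak solution in $W^{1,q}(\Omega)^3$ with $n,p>0$ on $\ol\Omega$. Its current
\[
J=\mu_n(\nabla n-n\nabla V)-\mu_p(\nabla p+p\nabla V)
\]
is divergence free. By Theorem \ref{thm:wp}, each small $f$ gives a unique solution near thermal equilibrium. The \emph{voltage--current map} is $\Sigma(f)=J\cdot\nu|_\Gamma$, in the sense that
\begin{equation}\label{eq:VC}
\langle\Sigma(f),z\rangle=\int_\Omega J\cdot\nabla z\,dx,
\qquad z\in C^\infty(\ol\Omega),\quad z|_{\p\Omega}\in C_c^\infty(\Gamma).
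\end{equation}

\begin{itemize}
\item\textbf{Inverse doping problem:} Is $C$ determined by the values of $\Sigma$ near $f=0$?
\end{itemize}

System \eqref{eq:dd} is the basic model of charge transport in semiconductors \cite{MRS90}. The unknowns are the electrostatic potential $V$ and the densities $n$ and $p$ of electrons and holes. The doping profile $C$ is the density of implanted ions. It governs the behavior of the device, and one would like to find it without cutting the device open. At an Ohmic contact one has $n_D-p_D=C$, but we will not need this relation.

\begin{remark}\label{rem:gauge}
The linear versions of the problem have gauges.

First let the carrier densities be frozen, so that only the Poisson equation remains. If $W\in C_c^\infty(\Omega)$, then $\wt V=V-W$ has the same Cauchy data as $V$. It solves the equation with the source $\wt C$ given by
\begin{equation}\label{eq:gauge}
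\lambda^2\Delta W=\wt C-C.
\end{equation}

Next consider the full system, with $\mu_n=\mu_p$ and $Q$ symmetric in $n,p$. It is invariant under
\[
(V,n,p,C,n_D,f)\mapsto(-V,p,n,-C,p_D,-f).
\]
The new device has the map $f\mapsto-\Sigma(-f)$. If $n_D=1$ on $\Gamma$, the profiles $C$ and $-C$ therefore have the same contact values on $\Gamma$ and the same first linearization.
\end{remark}

Liimatainen and Lin \cite{LL24}, and Liimatainen and Jaiswal \cite{LJ26}, showed for certain scalar equations that a nonlinearity can destroy a gauge such as \eqref{eq:gauge}. Our result is that the drift terms in \eqref{eq:dd} always do so.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)}. Let $(C,n_D,Q)$ and $(\wt C,\wt n_D,\wt Q)$ be devices that satisfy \textup{(A2)}, with $n_D=\wt n_D$ on $\Gamma$. Suppose that their voltage--current maps satisfy
\begin{equation}\label{eq:data}
\p_s^k\Sigma(sf)|_{s=0}=\p_s^k\wt\Sigma(sf)|_{s=0}
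\quad\text{for all }k\ge1\text{ and }f\in C_c^\infty(\Gamma).
\end{equation}
Then $C=\wt C$ almost everywhere in $\Omega$. In particular, this holds if $\Sigma(f)=\wt\Sigma(f)$ for all small $f$.
\end{theorem}

\begin{remark}
$\bullet$ The condition $n_D=\wt n_D$ on $\Gamma$ cannot be dropped. If $n_D$ and $C=n_D-p_D$ are constant, then $n=n_D$, $p=p_D$ and $V$ is harmonic for every $f$. In this case $\Sigma$ depends only on $\mu_nn_D+\mu_p/n_D$. This number does not change when $n_D$ is replaced by $\mu_p/(\mu_nn_D)$.

$\bullet$ The profiles need not be continuous or close to each other, and they may change sign. We do not assume that $Q=\wt Q$, or that $n_D=\wt n_D$ outside $\Gamma$.

$\bullet$ We use the current density on $\Gamma$ and linearizations of all orders. We do not treat variable mobilities, or measurements of only the total current through a contact. We prove no stability estimate.
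\end{remark}

\subsection{Earlier works}
The identification of $C$ from the voltage--current map was formulated by Burger, Engl, Markowich and Pietra \cite{BEMP01} and studied further in \cite{BELM04,LMZ06}. The multidimensional uniqueness results that we know of concern the unipolar model, in which holes and recombination are discarded. Its first linearization is a conductivity equation. One can then use theorems on the Calder\'on problem, such as \cite{SU87,Nac96} for full data and \cite{IUY10} for partial data in the plane. A partial data theorem for smooth coefficients in dimensions $d\ge3$ was announced in \cite{OAI26}.

This reduction is not available for \eqref{eq:dd}. Its first linearization is a system for two potentials. Both receive the same boundary value, and only the sum of their fluxes is measured. Remark \ref{rem:gauge} shows that these data are insufficient in general. To our knowledge, uniqueness for the bipolar system has been open in every dimension $d\ge2$, even for smooth $C$, $R=0$ and $\Gamma=\p\Omega$. For the kinetic Vlasov--Poisson model, a doping profile was recovered from fast particle beams in \cite{LLS24}.

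The use of higher order linearizations as a source of information goes back to \cite{KLU18}, and for elliptic equations to \cite{FO20,LLLS21}. We take from \cite{LJ26} the idea that a nonlinearity can break the gauge. There a quasilinear equation is linearized at an unknown solution, and an integral identity from the second linearization forces the gauge function to vanish. We also use an integral identity, but we obtain it from all orders together, in a large voltage limit. Large boundary values were used in inverse source problems for Hessian equations in \cite{CG26,Lin26}. In our problem large values are not part of the data, and uniqueness for the direct problem is not available for them.

Two tools come from other fields. The continuation of analytic solution curves through degenerate points is due to Dancer \cite{Dan73}, see also \cite{BT03}. Potential flows with prescribed trajectories are used in the control of ideal fluids \cite{Cor96,Gla00}. Prescribing field lines by the Cauchy--Kovalevskaya theorem and Runge approximation is a method of \cite{EP12}.

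\subsection{Method of proof}
Let $H_f$ be the harmonic function with $H_f=f$ on $\Gamma_D$ and $\p_\nu H_f=0$ on $\Gamma_N$. We first show that $n$, $p$ and $V-H_f$ obey bounds that are independent of $f$.

By \eqref{eq:data} and analyticity, the currents of the two devices agree for the voltage $sf$ when $s$ is small. The solution curve may turn back or branch as $s$ grows. A parity argument nevertheless gives solutions with matching currents along a sequence $s\to\infty$.

In this limit, $n$ and $p$ become constant along the field lines of $H_f$. On a tube of field lines with both ends in $\Gamma$, their limits are given by the contact values and are the same for both devices. Hence on the tube $V-\wt V$ converges to a gauge function $W$ that satisfies \eqref{eq:gauge}. The drift terms give the additional identity
\[
\int_\Omega\sigma\,\nabla W\cdot\nabla z\,dx=0.
\]
Here $\sigma>0$ is known, and $z$ is any smooth function that is supported in the tube and constant along field lines.

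The identity bounds the integral of $C-\wt C$ over a field line with respect to travel time. We choose field lines that spend almost all of their time near a given point, and conclude that $C=\wt C$ there.

\section{Preliminaries}

The letter $K$ denotes constants that may change from line to line. Since $q>d$, the space $W^{1,q}(\Omega)$ embeds compactly into $C(\ol\Omega)$, and $W_D^{1,q}$ consists of its elements that vanish on $\Gamma_D$. By (A1), $H_f\in W^{1,q}(\Omega)$. We write
\begin{equation}\label{eq:Y}
V=H_f+Y,\qquad \lambda^2\Delta Y=n-p-C,\qquad
Y|_{\Gamma_D}=\log n_D,\qquad \p_\nu Y|_{\Gamma_N}=0.
\end{equation}
The map $(n,p)\mapsto Y$ is affine and continuous from $L^q(\Omega)^2$ to $W^{1,q}(\Omega)$.

Let $\mathcal O$ be the open set of pairs $u=(n,p)\in(n_D,p_D)+(W_D^{1,q})^2$ that are positive on $\ol\Omega$. For $H\in W^{1,q}(\Omega)$ and $u\in\mathcal O$, put $V=H+Y$ and
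\[
\Psi(H,u)=\big(-\nabla\cdot(\nabla n-n\nabla V)+R/\mu_n,\
-\nabla\cdot(\nabla p+p\nabla V)+R/\mu_p\big),
\]
understood weakly as an element of $(W_D^{-1,q})^2$. Then \eqref{eq:dd} reads $\Psi(H_f,u)=0$. The map $\Psi$ is real analytic by (A2) and the Cauchy estimates. Apart from $-\Delta$, each term of $D_u\Psi$ factors through the compact embedding into $C(\ol\Omega)^2$. Thus $D_u\Psi$ is Fredholm of index zero at every point.

\begin{theorem}[Well-posedness]\label{thm:wp}
For $f=0$, system \eqref{eq:dd} has exactly one solution. Its current vanishes, and $D_u\Psi$ is invertible there. If $\|H_f\|_{W^{1,q}}$ is small, there is a unique solution near this one, and it depends real analytically on $H_f$.
\end{theorem}

\begin{proof}
Given any solution, define the quasi-Fermi potentials by $n=e^{V-\varphi}$ and $p=e^{\psi-V}$. Both equal $f$ on $\Gamma_D$. We have $R=Q(e^{\psi-\varphi}-1)$ and
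\begin{equation}\label{eq:fermi}
\mu_n\int_\Omega n\nabla\varphi\cdot\nabla\eta=\int_\Omega R\eta,\qquad
\mu_p\int_\Omega p\nabla\psi\cdot\nabla\eta=-\int_\Omega R\eta,
\qquad\eta\in W_D^{1,q}.
\end{equation}
Let $m=\|f\|_{L^\infty}$. Test with $(\varphi-m)_+$ and $(\psi-m)_+$ respectively, and add. The resulting right side is nonpositive, because $R(\psi-\varphi)\ge0$. Hence $\varphi,\psi\le m$. The lower bound is proved in the same way, so
\begin{equation}\label{eq:max}
|\varphi|,\ |\psi|\le\|f\|_{L^\infty}.
\end{equation}

For $f=0$ this gives $\varphi=\psi=0$ and $J=0$, and the system reduces to $\lambda^2\Delta V=2\sinh V-C$. This monotone equation has a unique bounded weak solution. For existence, truncate $\sinh$ at a large level, minimize the convex energy, and remove the truncation by the maximum principle. The solution lies in $W^{1,q}$ by (A1).

An element of the kernel of $D_u\Psi$ at this solution gives variations $\dot V,\dot\varphi,\dot\psi\in W_D^{1,q}$. Linearizing \eqref{eq:fermi} and testing with $\dot\varphi$ and $\dot\psi$ yields
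\[
\int_\Omega\mu_nn|\nabla\dot\varphi|^2+\mu_pp|\nabla\dot\psi|^2
+Q(\dot\psi-\dot\varphi)^2=0.
\]
So $\dot\varphi=\dot\psi=0$. Then $\lambda^2\Delta\dot V=(n+p)\dot V$, which forces $\dot V=0$. Thus $D_u\Psi$ is injective, and therefore invertible. The analytic implicit function theorem gives the last statement.
\end{proof}

The next lemma uses a monotonicity that is well known in the existence theory of drift--diffusion equations. What matters here is that the voltage drops out.

\begin{lemma}\label{lem:bounds}
Every solution of \eqref{eq:dd}, for every $f$, satisfies
\begin{equation}\label{eq:Lr}
\|n\|_{L^r}+\|p\|_{L^r}+\|R\|_{L^r}\le K_r\quad(r<\infty),
\qquad\|Y\|_{W^{1,q}}\le K.
\end{equation}
For each compact set $E\subset\Omega\cup\Gamma$, the function $Y$ is bounded in $W^{2,q}$ on a neighborhood of $E$ in $\ol\Omega$. In particular, it is bounded in $C^{1,\alpha}(E)$ with $\alpha=1-d/q$. All these bounds are independent of $f$ and of the solution.
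\end{lemma}

\begin{proof}
Let $r\ge3$, and fix a constant $k\ge1$ with $n_D,p_D\le k$. Set
\[
\beta(t)=(t-k)_+^{r-1},\qquad B(t)=\int_0^t\tau\beta'(\tau)\,d\tau .
\]
The functions $\beta(n),\beta(p),B(n),B(p)$ belong to $W_D^{1,q}$. The Poisson equation gives
\[
\int_\Omega n\nabla V\cdot\nabla\beta(n)=\int_\Omega\nabla V\cdot\nabla B(n)
=-\lambda^{-2}\int_\Omega(n-p-C)B(n),
\]
and likewise for $p$. Testing the two continuity equations with $\beta(n)$ and $\beta(p)$, we obtain
\begin{equation}\label{eq:energy}
\int_\Omega\beta'(n)|\nabla n|^2+\beta'(p)|\nabla p|^2=\int_\Omega(e_1+e_2),
\end{equation}
where
\[
e_1=-\lambda^{-2}(B(n)-B(p))(n-p-C),\qquad
e_2=-R\,\big(\beta(n)/\mu_n+\beta(p)/\mu_p\big).
\]

Let $M=\max(n,p)$. We claim that $e_1+e_2\le K(1+M^{r-1})$. This is clear where $M$ is bounded, so let $M$ be large.

If $np\ge1$, then $e_2\le0$. Also $e_1\le0$ unless $|n-p|\le\|C\|_{L^\infty}$, and in that case $e_1\le KB'(M)\le KM^{r-1}$.

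If $np<1$, then $\min(n,p)<1$. It follows that
\[
e_1\le-\lambda^{-2}B(M)\,(M-1-\|C\|_{L^\infty})\le-cM^{r+1}
\]
with $c>0$, while $e_2\le KM^r$ by (A2). This proves the claim.

By the Poincar\'e inequality for $(n-k)_+^{r/2}$ and $(p-k)_+^{r/2}$, the left side of \eqref{eq:energy} controls $\int(M-k)_+^r$. Hence $\int M^r\le K(1+\int M^{r-1})$, and H\"older's inequality bounds $\|M\|_{L^r}$. The bound for $R$ follows from $|R|\le K(1+M)^3$. The bounds for $Y$ follow from \eqref{eq:Y}, (A1), and the local $W^{2,q}$ estimates in the interior and at the smooth Dirichlet boundary $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:compact}
For fixed $f$ and $S>0$, the set of $(s,u)\in[-S,S]\times\mathcal O$ with $\Psi(sH_f,u)=0$ is compact.
\end{lemma}

\begin{proof}
On this set $V$ is bounded in $W^{1,q}$ by Lemma \ref{lem:bounds}, and hence in $C(\ol\Omega)$. By \eqref{eq:max}, $n$ and $p$ lie between two positive constants. The continuity equations and (A1) then bound $n$ and $p$ in $W^{1,q}$. Thus every sequence has a subsequence along which $s$ converges and $n,p$ converge uniformly to positive limits. Along it, $V$ converges in $W^{1,q}$ and $R$ converges in $L^\infty$. By (A1) again, $n$ and $p$ converge in $W^{1,q}$.
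\end{proof}

\section{Higher order linearization}\label{sec:lin}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Quantities with a tilde belong to the second device. In this section we show that the linearizations at zero voltage carry information about arbitrarily large voltages.

\begin{proposition}\label{prop:cont}
Let $f\in C_c^\infty(\Gamma)$, and let $z$ be as in \eqref{eq:VC}. There are numbers $s_j\to+\infty$ and solutions for the two devices, both with voltage $s_jf$, whose currents satisfy
\[
\int_\Omega(J_j-\wt J_j)\cdot\nabla z\,dx=0.
\]
\end{proposition}

\begin{proof}
Consider the joint solution set
\[
\mathcal S=\{(s,u,\wt u)\in\R\times\mathcal O\times\wt{\mathcal O}:
\Psi(sH_f,u)=0,\ \wt\Psi(sH_f,\wt u)=0\}
\]
and the real analytic function $\mathcal D(s,u,\wt u)=\int_\Omega(J-\wt J)\cdot\nabla z$. Call a point of $\mathcal S$ \emph{regular} if both $D_u\Psi$ and $D_{\wt u}\wt\Psi$ are invertible there. Near a regular point, $\mathcal S$ is an analytic graph over $s$. Let $Z_0$ be the set of regular points that have a neighborhood in $\mathcal S$ on which $\mathcal D=0$. Let $Z$ be the closure of $Z_0$ in $\mathcal S$. Then $\mathcal D=0$ on $Z$, so it suffices to show that $s$ is not bounded above on $Z$.

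\emph{Step 1. Near each of its points $P$, the set $Z$ is a finite union of arcs that pass through $P$ and are otherwise disjoint.}

The derivative in $(u,\wt u)$ is Fredholm of index zero. By Lyapunov--Schmidt reduction, $\mathcal S$ is analytically identified near $P$ with the zero set of a real analytic map $F:\R\times\R^k\to\R^k$ near the origin. The regular points are the zeros at which $\Delta_F:=\det\p_\xi F(s,\xi)\ne0$.

We recall three facts on germs of complex analytic sets \cite[Chapter 1]{Chi89}. Each germ is a finite union of irreducible germs, which have pure dimension. An irreducible germ of dimension one has an injective holomorphic parametrization by a disc, which is biholomorphic away from the center. Two different such germs meet only at the origin.

Apply this to the complex zero set of $F$. Where $\Delta_F\neq0$, this set is a smooth curve. So the regular points lie on components $X$ of dimension one.

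If $X$ differs from its complex conjugate, its only real point is the origin. Otherwise conjugation lifts to an antiholomorphic involution of the parameter disc. In a suitable coordinate this involution is $\zeta\mapsto\ol\zeta$. The real points of $X$ then form an injective real analytic arc, parametrized by an interval $(-\eps,\eps)$, with $P$ at the parameter $0$.

Both $\Delta_F$ and $\mathcal D$ are analytic along each such arc. After shrinking $\eps$, each of them either vanishes identically or has no zero other than possibly $0$. Therefore, near $P$, the set $Z_0\setminus\{P\}$ is exactly the union of those punctured arcs on which $\Delta_F\not\equiv0$ and $\mathcal D\equiv0$. This proves Step 1.

\emph{Step 2. Parity.}

By Step 1, $Z$ is a locally finite topological graph in which every point has even degree. By Theorem \ref{thm:wp}, $\mathcal S$ has exactly one point $P_0$ with $s=0$, and this point is regular. On the graph through $P_0$, the function $\mathcal D$ is analytic in $s$. All its Taylor coefficients vanish by \eqref{eq:data} and $\Sigma(0)=\wt\Sigma(0)=0$. Hence $Z$ coincides with this graph near $P_0$.

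In $Z_+=Z\cap\{s\ge0\}$, the point $P_0$ thus has degree one and all other points have even degree. If $s$ were bounded on $Z_+$, then $Z_+$ would be compact by Lemma \ref{lem:compact}. It would be a finite graph with exactly one vertex of odd degree. This is impossible, since the sum of the degrees is twice the number of edges.
\end{proof}

\section{Solutions at large voltage}\label{sec:large}

Let $H$ be a harmonic function, and let $\Phi_t$ be the flow of $\nabla H$. Let $D$ be a flat open disc of dimension $d-1$ with $\ol D\subset\Omega$. We say that $H$ \emph{has a tube over $D$} if there are smooth functions $t_-<0<t_+$ on $\ol D$ with the following properties.
\begin{itemize}
\item The map $(t,y)\mapsto\Phi_t(y)$ is a smooth embedding of the set $\{y\in\ol D,\ t_-(y)\le t\le t_+(y)\}$ into $\Omega\cup\Gamma$.
\item Each of these trajectories meets $\Gamma$ exactly at the times $t_\pm(y)$, and does so transversally.
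\end{itemize}
The tube $\mathcal T$ is the image of the part where $y\in D$. It is open in $\ol\Omega$, and we use $(t,y)$ as coordinates on it.

A \emph{test function} of the tube is a function $z=z_0(y)$ with $z_0\in C_c^\infty(D)$, extended by zero outside $\mathcal T$. It is admissible in \eqref{eq:VC} and satisfies $\nabla H\cdot\nabla z=0$.

Electrons drift along $\nabla V$, and holes drift in the opposite direction. Accordingly, we define on $\mathcal T$
\begin{equation}\label{eq:star}
n_*=n_D\big(\Phi_{t_-(y)}(y)\big),\qquad
p_*=p_D\big(\Phi_{t_+(y)}(y)\big),\qquad
\sigma=\mu_nn_*+\mu_pp_*.
\end{equation}
These functions are smooth and constant along field lines. They are the same for both devices, because $n_D=\wt n_D$ on $\Gamma$. Also $\sigma\ge\mu_n\min n_D>0$.

\begin{lemma}\label{lem:transport}
Suppose that $H_f$ has a tube, and let $\chi$ be a test function of it. There is a constant $K$ such that every solution with voltage $sf$, $s\ge1$, satisfies
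\[
\int_\Omega\chi^2\big(|n-n_*|^2+|p-p_*|^2\big)\,dx\le K/s.
\]
\end{lemma}

\begin{proof}
We have $V=sH_f+Y$ and $\Delta V=\Delta Y$. By local regularity, $n$ is of class $W^{2,q}$ near the support of $\chi$. Put $w=n-n_*$. Since $\nabla H_f\cdot\nabla n_*=0$, we have on $\mathcal T$
\[
\Delta w-\nabla V\cdot\nabla w=F,\qquad
F=n\Delta Y+R/\mu_n-\Delta n_*+\nabla Y\cdot\nabla n_*.
\]
By Lemma \ref{lem:bounds} and \eqref{eq:Y}, the functions $w$, $F$, $\nabla Y$ and $\Delta Y$ are bounded in $L^4(\operatorname{supp}\chi)$ uniformly in $s$.

Let $\Theta=\chi^2\,(t_+(y)-t)$. Then $\Theta\ge0$ and $\nabla H_f\cdot\nabla\Theta=-\chi^2$. Moreover $w\Theta=0$ on $\p\Omega$, since $w$ vanishes at the end $t=t_-$ and $\Theta$ vanishes at the end $t=t_+$. Multiplying the equation by $-w\Theta$ and integrating by parts gives
\begin{multline*}
\int_\Omega\Theta|\nabla w|^2+\frac s2\int_\Omega\chi^2w^2
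=-\int_\Omega Fw\Theta-\frac12\int_\Gamma w^2\p_\nu\Theta\\
+\frac12\int_\Omega w^2\big(\Delta\Theta+\nabla\Theta\cdot\nabla Y+\Theta\Delta Y\big).
\end{multline*}
On $\Gamma$ we have $w=n_D-n_*$, which does not depend on $s$. So the right side is bounded, and the estimate for $n$ follows.

The function $w=p-p_*$ solves $\Delta w+\nabla V\cdot\nabla w=F$ with a right side of the same kind, and it vanishes at the end $t=t_+$. The same computation with $\Theta=\chi^2\,(t-t_-(y))$ gives the estimate for $p$.
\end{proof}

\section{An integral identity for the gauge function}

We now combine Sections \ref{sec:lin} and \ref{sec:large}. It is essential that the constant below does not depend on the voltage or on the tube.

\begin{proposition}\label{prop:ineq}
For each compact set $E\subset\Omega\cup\Gamma$ there is a constant $K_E$ with the following property. If $f\in C_c^\infty(\Gamma)$ and $H_f$ has a tube contained in $E$, then every test function $z$ of the tube satisfies
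\begin{equation}\label{eq:ineq}
\Big|\int_\Omega(C-\wt C)z\,dx\Big|
\le K_E\Big(\int_\Gamma|z|\,dS+\int_\Omega|z|\,|\nabla\sigma|\,dx\Big).
\end{equation}
\end{proposition}

\begin{proof}
The function $z_1=z/\sigma$ is also a test function. Let the solutions be those given by Proposition \ref{prop:cont} for $f$ and $z_1$. We omit the index $j$.

Since $\nabla H_f\cdot\nabla z_1=0$, the term of order $s$ drops out of the current, and
\begin{multline}\label{eq:current}
\int_\Omega J\cdot\nabla z_1=\int_\Gamma(\mu_nn_D-\mu_pp_D)\,\p_\nu z_1
-\int_\Omega(\mu_nn-\mu_pp)\,\Delta z_1\\
-\int_\Omega(\mu_nn+\mu_pp)\,\nabla Y\cdot\nabla z_1.
\end{multline}
The same formula holds for the second device, with the same boundary term.

By Lemma \ref{lem:bounds}, we may pass to a subsequence along which $Y$ and $\wt Y$ converge near $E$, weakly in $W^{2,q}$ and strongly in $C^1$. Let $W$ be the limit of $V-\wt V=Y-\wt Y$. Then $|\nabla W|\le K$ on $E$, where $K$ depends only on $E$ and the two devices.

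By Lemma \ref{lem:transport}, we have $n,\wt n\to n_*$ and $p,\wt p\to p_*$ in $L^2$ on compact subsets of $\mathcal T$. Subtracting the two Poisson equations and the two versions of \eqref{eq:current}, we find in the limit
\begin{equation}\label{eq:identity}
\lambda^2\Delta W=\wt C-C\ \text{ in }\mathcal T\cap\Omega,\qquad
\int_\Omega\sigma\,\nabla W\cdot\nabla z_1=0.
\end{equation}
Now $\sigma\nabla z_1=\nabla z-z\nabla\log\sigma$. One more integration by parts gives
\[
\lambda^{-2}\int_\Omega(\wt C-C)z
=\int_\Gamma z\,\p_\nu W-\int_\Omega z\,\nabla W\cdot\nabla\log\sigma.
\]
The bound for $\nabla W$ and the lower bound for $\sigma$ yield \eqref{eq:ineq}.
\end{proof}

The function $W$ may depend on $f$, but it no longer appears in \eqref{eq:ineq}. This lets us pass to harmonic functions that are defined only near the tube.

Near a point of $\Gamma$, write $\Omega$ as the region below the graph of a smooth function. Add to this function a small nonzero bump $b\ge0$, $b\in C_c^\infty$. This defines a larger Lipschitz domain $\Omega'$, which we fix from now on. The set $\p\Omega\cap\Omega'$ is a nonempty open subset of $\Gamma$. We call a compact set $N\subset\Omega'$ \emph{admissible} if $\Omega'\setminus N$ is connected and is not contained in $\ol\Omega$.

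\begin{lemma}\label{lem:local}
Let $H$ be harmonic near an admissible set $N$. Suppose that $H$ has a tube whose closure lies in the interior of $N$, and in the interior of $E$ relative to $\ol\Omega$. Then \eqref{eq:ineq} holds for its test functions, with the same constant $K_E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:runge} in the Appendix, there are $f_j\in C_c^\infty(\Gamma)$ such that harmonic extensions of $H_{f_j}$ converge to $H$ on $N$, with all derivatives. The flows then converge with all derivatives. So do the exit times $t_\pm$, by transversality and the implicit function theorem. Embeddings of a compact set are stable under small $C^1$ perturbations.

Hence, for large $j$, the function $H_{f_j}$ has a tube in $E$ over the same disc. Keep $z_0$ fixed, apply Proposition \ref{prop:ineq} to these tubes, and let $j\to\infty$.
\end{proof}

\section{Harmonic functions with a prescribed field line}

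The flow of $\nabla H$ preserves volume, so a tube widens where the flow is slow. We arrange that it widens at the same rate in all directions. This makes $\nabla\sigma$ small there.

\begin{lemma}\label{lem:CK}
Let $\gamma(\tau)$ be a compact embedded real analytic arc, parametrized by arc length. Let $v(\tau)>0$ be real analytic. There is a harmonic function $H$ near the arc with the following properties.
\begin{enumerate}
\item[(i)] $\nabla H(\gamma(\tau))=v(\tau)\gamma'(\tau)$.
\item[(ii)] If a smooth function $\omega$ satisfies $\nabla H\cdot\nabla\omega=0$ near a subarc, then $v(\tau)^{-1/(d-1)}|\nabla\omega(\gamma(\tau))|$ is constant on that subarc.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an analytic orthonormal frame $e_1,\dots,e_{d-1}$ normal to $\gamma$. Near the arc, use the analytic coordinates $x=\gamma(\tau)+\sum y_ie_i(\tau)$. Let $g'=v$ and
\[
h=g(\tau)-\frac{v'(\tau)}{2(d-1)}|y|^2.
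\]
On the arc we have $\nabla h=v\gamma'$, and therefore $\nabla^2h(\gamma',\gamma')=v'$. The lines in the $y$ directions are straight, so
\begin{equation}\label{eq:hess}
\nabla^2h(\xi,\xi)=-\frac{v'}{d-1}|\xi|^2\qquad\text{for }\xi\perp\gamma'.
\end{equation}
Thus $\Delta h=0$ on the arc.

The Cauchy--Kovalevskaya theorem gives a harmonic function $H$ near the arc that has the same Cauchy data as $h$ on the hypersurface $\{y_1=0\}$. On this hypersurface, $\nabla^2(H-h)$ is a multiple of the tensor square of the normal. Its trace vanishes on the arc, so it vanishes there itself. Hence $H$ satisfies (i) and \eqref{eq:hess}.

For (ii), put $\xi(\tau)=\nabla\omega(\gamma(\tau))$. Then $\xi\perp\gamma'$. Differentiating $\nabla H\cdot\nabla\omega=0$ gives $v\xi'=-(\nabla^2H)\xi$. By \eqref{eq:hess},
\[
\frac v2\,\frac{d}{d\tau}|\xi|^2=\frac{v'}{d-1}|\xi|^2,
\]
which proves (ii).
\end{proof}

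\section{Concluding the proof}

Let $G=C-\wt C$, extended by zero outside $\Omega$, and fix $x_0\in\Omega$. We show that $G=0$ almost everywhere near $x_0$.

\emph{The arc.} Choose a compact embedded analytic arc $\gamma$ in $\Omega'$, parametrized by arc length, with $\gamma(0)=x_0$. We require that its endpoints lie outside $\ol\Omega$, and that it meets $\p\Omega$ at exactly two points, transversally. To find one, join $x_0$ to $\Omega'\setminus\ol\Omega$ by a simple smooth path that crosses $\Gamma$ once, and return along a nearby parallel path. Then approximate in $C^1$ by an analytic arc through $x_0$.

Since $G$ is only measurable, we will average over translates of the arc. Fix $a_0>0$ so small that the arcs $\gamma+a$, $|a|\le a_0$, have the same crossing properties and lie in $\Omega'$. We may assume that the crossing angles are bounded below, and that the crossings occur at parameters with $|\tau|\ge c>0$. Fix a compact set $E\subset\Omega\cup\Gamma$ whose relative interior contains all the sets $(\gamma+a)\cap\ol\Omega$.

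\emph{The tubes.} For $0<\eps<1$, let $H$ be given by Lemma \ref{lem:CK} with the speed
\[
v(\tau)=\tau^2+\eps^2.
\]
The trajectory $\Phi_t(x_0)$ runs through $\gamma$ during a compact time interval $I$, and $dt=d\tau/v$ along it. Let $D$ be a small disc centered at $x_0$ and normal to $\gamma$, with radius depending on $\eps$. Then $(t,y)\mapsto\Phi_t(y)$ embeds $I\times\ol D$.

For every $|a|\le a_0$, the translate $H(\cdot-a)$ has a tube over $D+a$ when $D$ is small enough. Lemma \ref{lem:local} applies to this tube. Indeed, a thin closed neighborhood of $\gamma+a$ is a closed ball with a connected collar, and hence is admissible. Let $\sigma_a$ denote the function \eqref{eq:star} for this tube.

At the entry point of $\gamma+a$, the derivatives of $n_*$ along $\Gamma$ are those of $n_D$. Its derivative in the transversal direction $\gamma'$ is zero. So $|\nabla n_*|\le K$ at that point. The same holds for $p_*$ at the exit point, and $v\ge c^2$ at both points. Lemma \ref{lem:CK}(ii) now gives
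\begin{equation}\label{eq:gradsigma}
|\nabla\sigma_a(\gamma(\tau)+a)|\le Kv(\tau)^{1/(d-1)}
\end{equation}
between the two crossings. Here and below, $K$ is independent of $a$ and $\eps$.

\emph{Shrinking the tubes.} Put $j(y)=\nabla H(y)\cdot\gamma'(0)>0$ for $y\in D$. Since $\nabla H$ is divergence free, we have $dx=j(y)\,dt\,dy$ in the tube. For the same reason, $|\nabla H\cdot\nu|\,dS=j(y)\,dy$ on any hypersurface that crosses the tube transversally.

Let $\varrho_\delta\in C_c^\infty(D)$ be a nonnegative approximate identity at $x_0$. Define $z_\delta(\Phi_t(y))=\varrho_\delta(y)/j(y)$ for $(t,y)\in I\times D$, and put $z_\delta=0$ elsewhere. The restriction of $z_\delta(\cdot-a)$ to $\ol\Omega$ is a test function of the translated tube.

Let $\delta\to0$ with $\eps$ fixed. The boundary integral in \eqref{eq:ineq} tends to the sum of $(v|\gamma'\cdot\nu|)^{-1}$ over the two crossings, which is at most $K$. The volume integral tends to the integral of $|\nabla\sigma_a|$ over the axis with respect to $d\tau/v$. Both limits are uniform in $a$, by compactness. Using \eqref{eq:gradsigma}, we obtain
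\begin{equation}\label{eq:translates}
\limsup_{\delta\to0}\ \sup_{|a|\le a_0}\Big|\int_{\R^d}G(x+a)z_\delta(x)\,dx\Big|
\le K\Big(1+\int v^{1/(d-1)}\frac{d\tau}{v}\Big).
\end{equation}

Take $\kappa\in C_c^\infty(\{|a|<a_0\})$ with $\|\kappa\|_{L^1}\le1$, and let
\[
G_\kappa(x)=\int G(x+a)\kappa(a)\,da.
\]
This function is bounded and continuous. Integrate the expression inside the absolute value in \eqref{eq:translates} against $\kappa(a)$, let $\delta\to0$, and multiply by $\eps$. The result is
\[
\Big|\int G_\kappa(\gamma(\tau))\frac{\eps\,d\tau}{\tau^2+\eps^2}\Big|
\le K\eps+K\int(\tau^2+\eps^2)^{1/(d-1)}\frac{\eps\,d\tau}{\tau^2+\eps^2}.
\]

As $\eps\to0$, the measures $\eps\,d\tau/(\tau^2+\eps^2)$ converge to $\pi$ times the Dirac mass at $0$. The left side therefore tends to $\pi|G_\kappa(x_0)|$, and the right side tends to zero. Thus
\[
\int G(x_0+a)\kappa(a)\,da=0
\]
for every $\kappa$. Hence $G=0$ almost everywhere in the ball of radius $a_0$ about $x_0$. Since $x_0\in\Omega$ was arbitrary, $C=\wt C$ almost everywhere, and Theorem \ref{thm:main} is proved. \hfill$\square$

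\appendix
\section{Runge approximation}

The following lemma is proved by the classical duality argument of Lax and Malgrange. We include the proof because of the mixed boundary conditions.

\begin{lemma}\label{lem:runge}
Let $N\subset\Omega'$ be admissible, and let $H$ be harmonic near $N$. There are functions $h_j$, harmonic in $\Omega$ and near $N$, that converge to $H$ on $N$ with all derivatives. Moreover, $h_j|_\Omega=H_{f_j}$ for some $f_j\in C_c^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
For $\varrho\in C_c^\infty(\Omega')$, let $\mathcal G\varrho\in H^1(\Omega')$ be the variational solution of $-\Delta h=\varrho$, with zero Neumann data on $\Gamma_N$ and zero Dirichlet data on the rest of $\p\Omega'$.

Fix an open ball $B_0\subset\Omega'\setminus(\ol\Omega\cup N)$. If $\varrho\in C_c^\infty(B_0)$, then $\mathcal G\varrho$ is harmonic in $\Omega$ and near $N$. It is smooth up to the smooth Dirichlet part of $\p\Omega'$. Its trace $f$ on $\Gamma_D$ is therefore smooth on $\Gamma$, and it vanishes outside the part of $\Gamma$ that lies over the support of the bump $b$. So $f\in C_c^\infty(\Gamma)$, and $\mathcal G\varrho|_\Omega=H_f$ by uniqueness for the mixed problem.

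By the Hahn--Banach theorem, it remains to prove the following: if a distribution $T$ is supported in $N$ and annihilates all these functions, then $\langle T,H\rangle=0$.

Define a distribution $U$ on $\Omega'$ by $\langle U,\varrho\rangle=\langle T,\mathcal G\varrho\rangle$. Then $-\Delta U=T$, and $U=0$ in $B_0$. Since $U$ is harmonic in the connected set $\Omega'\setminus N$, it vanishes there. Thus $U$ is supported in $N$, and
\[
\langle T,H\rangle=-\langle U,\Delta H\rangle=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{BEMP01}

\bibitem[BT03]{BT03} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem[BELM04]{BELM04} M. Burger, H. W. Engl, A. Leit\~ao and P. A. Markowich, On inverse problems for semiconductor equations, \emph{Milan J. Math.} 72 (2004), 273--313.

\bibitem[BEMP01]{BEMP01} M. Burger, H. W. Engl, P. A. Markowich and P. Pietra, Identification of doping profiles in semiconductor devices, \emph{Inverse Problems} 17 (2001), 1765--1795.

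\bibitem[CG26]{CG26} C. I. C\^arstea and T. Ghosh, An inverse source problem for the Monge--Amp\`ere equation from large boundary data, preprint, 2026.

\bibitem[Chi89]{Chi89} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[Cor96]{Cor96} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996), 155--188.

\bibitem[Dan73]{Dan73} E. N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, \emph{Proc. London Math. Soc.} 27 (1973), 747--765.

\bibitem[DKR15]{DKR15} K. Disser, H.-C. Kaiser and J. Rehberg, Optimal Sobolev regularity for linear second-order divergence elliptic operators occurring in real-world problems, \emph{SIAM J. Math. Anal.} 47 (2015), 1719--1746.

\bibitem[EP12]{EP12} A. Enciso and D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, \emph{Ann. of Math.} 175 (2012), 345--367.

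\bibitem[FO20]{FO20} A. Feizmohammadi and L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, \emph{J. Differential Equations} 269 (2020), 4683--4719.

\bibitem[Gla00]{Gla00} O. Glass, Exact boundary controllability of 3-D Euler equation, \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 1--44.

\bibitem[Gr\"o89]{Gro89} K. Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, \emph{Math. Ann.} 283 (1989), 679--687.

\bibitem[IUY10]{IUY10} O. Imanuvilov, G. Uhlmann and M. Yamamoto, The Calder\'on problem with partial data in two dimensions, \emph{J. Amer. Math. Soc.} 23 (2010), 655--691.

\bibitem[KLU18]{KLU18} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.

\bibitem[LLS24]{LLS24} R.-Y. Lai, Q. Li and W. Sun, Reconstruction of the doping profile in Vlasov--Poisson system, \emph{Inverse Problems} 40 (2024).

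\bibitem[LLLS21]{LLLS21} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, Inverse problems for elliptic equations with power type nonlinearities, \emph{J. Math. Pures Appl.} 145 (2021), 44--82.

\bibitem[LMZ06]{LMZ06} A. Leit\~ao, P. A. Markowich and J. P. Zubelli, On inverse doping profile problems for the stationary voltage--current map, \emph{Inverse Problems} 22 (2006), 1071--1088.

\bibitem[LJ26]{LJ26} T. Liimatainen and S. Jaiswal, An inverse source problem for a quasilinear elliptic equation, arXiv:2603.28311.

\bibitem[LL24]{LL24} T. Liimatainen and Y.-H. Lin, Uniqueness results for inverse source problems for semilinear elliptic equations, \emph{Inverse Problems} 40 (2024), 045030.

\bibitem[Lin26]{Lin26} Y.-H. Lin, Affine section tomography for inverse source problems in $k$-Hessian equations with restricted large boundary data, arXiv:2607.04662.

\bibitem[MRS90]{MRS90} P. A. Markowich, C. A. Ringhofer and C. Schmeiser, \emph{Semiconductor Equations}, Springer, 1990.

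\bibitem[Nac96]{Nac96} A. Nachman, Global uniqueness for a two-dimensional inverse boundary value problem, \emph{Ann. of Math.} 143 (1996), 71--96.

\bibitem[OAI26]{OAI26} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.

\bibitem[SU87]{SU87} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}

\end{document}
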